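\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{df}[lm]{Definition}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\po}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}[1]{\llbracket #1\rrbracket}
\newcommand{\ceqv}[1]{\ensuremath{\textup{\textsc{Ceqv}}(\m{#1})}}
\newcommand{\csat}[1]{\ensuremath{\textup{\textsc{Csat}}(\m{#1})}}
\newcommand{\poleq}[1]{\ensuremath{\textup{\textsc{PolEqv}}(\m{#1})}}
\newcommand{\ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\rp}{\ensuremath{\mathsf{RP}}}
\newcommand{\corp}{\ensuremath{\mathsf{coRP}}}
\newcommand{\cdh}{\mathrm{CDH}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Circuit equivalence beyond 2-nilpotent algebras}
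\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circuit equivalence problem of a finite algebra $\m A$ asks whether two circuits over $\m A$ compute the same function. In congruence modular varieties it is known to be in \ptime{} for $2$-nilpotent and for supernilpotent algebras. The known algorithm for general nilpotent algebras of Fitting length two is randomised and relies on the unproved Constant Degree Hypothesis. We give unconditional algorithms for a large part of this class. Let $\m A$ be nilpotent and let $\sigma$ be a supernilpotent congruence. If the total congruence of $\m A/\sigma$ is a join of abelian congruences, then the problem is in \ptime. If the join also contains one $2$-supernilpotent congruence, then it is in \corp. With two such congruences there is a $24$-element algebra whose tractability is equivalent, under the randomised Exponential Time Hypothesis, to an open case of the Constant Degree Hypothesis.
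\end{abstract}

\maketitle

\section{Introduction}

Whether an identity holds in a finite algebra can always be decided by trying all values of the variables. It is a long-standing question for which algebras this exponential search can be avoided. If the identity is given by two polynomials we obtain the problem \poleq{A}, whose complexity depends on the choice of basic operations. Idziak and Krzaczkowski \cite{IK} removed this dependence by encoding the input as a circuit. This leads to the following problems:
\begin{itemize}
\item \csat{A}\\ given a circuit over $\m A$ with output gates $g_1,g_2$, decide whether $g_1(\ov x)=g_2(\ov x)$ for some $\ov x\in A^n$;
\item \ceqv{A}\\ given such a circuit, decide whether $g_1(\ov x)=g_2(\ov x)$ for all $\ov x\in A^n$.
\end{itemize}

For algebras from congruence modular varieties, the complexity of \ceqv{A} is governed by commutator theory. A non-nilpotent algebra has a quotient for which the problem is $\mathsf{coNP}$-complete \cite{IK}. A nilpotent algebra of Fitting length at least three admits no polynomial time algorithm unless the Exponential Time Hypothesis fails \cite{IKK20,IKK22,Kom}. What remains are the nilpotent algebras of Fitting length at most two, that is, those with a supernilpotent congruence $\sigma$ such that $\m A/\sigma$ is supernilpotent.

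Aichinger and Mudrinski \cite{AM} proved that \ceqv{A} is in \ptime{} for supernilpotent $\m A$. Kawa\l{}ek, Kompatscher and Krzaczkowski \cite{KKK} proved the same for $2$-nilpotent $\m A$. Idziak, Kawa\l{}ek and Krzaczkowski \cite{IKK25} gave a randomised polynomial time algorithm for all nilpotent algebras of Fitting length two, assuming the Constant Degree Hypothesis (CDH) of Barrington, Straubing and Th\'erien \cite{BST}. This hypothesis says that $\mathrm{MOD}_q\circ\mathrm{MOD}_m\circ\mathrm{AND}_d$ circuits need exponential size to compute conjunctions. It is a theorem for $d=1$ \cite{BST} and for some restricted circuits \cite{Gro,GT}, but it is open for every $d\geq2$ (see \cite{Tom} for a recent account).

In this paper we enlarge the class of algebras that are tractable without any hypothesis. Let $\m A$ be nilpotent, let $\sigma$ be a supernilpotent congruence, and suppose that
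\begin{equation}\label{eq-join}
1_{\m A/\sigma}=\alpha_1\vee\dots\vee\alpha_r\vee\beta,\qquad [\alpha_i,\alpha_i]=0,\qquad[\beta,\beta,\beta]=0 .
\end{equation}
We prove in Theorem \ref{thm-main} that \ceqv{A} is in \corp, and that it is in \ptime{} if $\beta=0$.

The deterministic part contains the theorems of \cite{AM} and \cite{KKK}. It covers every nilpotent algebra whose commutator $[1,1]$ is supernilpotent, whereas \cite{KKK} requires this commutator to be central. It also allows quotients $\m A/\sigma$ of any nilpotency class, since unitriangular matrix groups are products of abelian normal subgroups. Moreover, the algorithm only evaluates the circuit on a list of inputs that depends on nothing but its size and arity.

The randomised part covers every $2$-supernilpotent quotient, for instance every group of class two. Here arbitrary quadratic polynomials occur below the modular gates, so the relevant case of CDH is open, and it is not known that inequivalent circuits differ on many inputs. Our algorithm does not need this: it would notice a difference on a single input. Both parts have analogues for \csat{A} and for identities in finite groups.

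We do not settle all algebras of Fitting length two. Theorem \ref{thm-limit} identifies the obstacle. Under the randomised Exponential Time Hypothesis, their tractability is \emph{equivalent} to CDH for prime moduli. An open case of CDH becomes necessary as soon as a second $2$-supernilpotent congruence is admitted in \eqref{eq-join}.

\section{Definitions and notation}

We follow the notation of \cite{FM}. A finite algebra has a finite universe and a finite signature. The \emph{size} of a circuit is its number of gates, including inputs and constants. Overlined letters denote tuples. For a congruence $\gamma$ and a tuple $\ov o$ we write $\ov o/\gamma=o_1/\gamma\times\dots\times o_n/\gamma$. The symbol $\ind{S}$ is $1$ if the statement $S$ is true and $0$ otherwise. A problem is in \corp{} if some randomised polynomial time algorithm always accepts its yes-instances, and rejects its no-instances with probability at least $1/2$.

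A congruence $\gamma$ is \emph{$k$-supernilpotent} if the $(k+1)$-ary commutator $[\gamma,\dots,\gamma]$ is $0$. Explicitly, let $\po p$ be any polynomial and let $\ov b_i\in\ov a_i/\gamma$ for $i\leq k+1$. The requirement is that if
\[
\po p(\ov x_1,\dots,\ov x_k,\ov a_{k+1})=\po p(\ov x_1,\dots,\ov x_k,\ov b_{k+1})
\]
holds for all the $2^k$ choices $\ov x_i\in\{\ov a_i,\ov b_i\}$ except possibly $(\ov b_1,\dots,\ov b_k)$, then it holds for that choice too. A congruence is \emph{abelian} if it is $1$-supernilpotent, and \emph{supernilpotent} if it is $k$-supernilpotent for some $k$. Abelian congruences are $2$-supernilpotent. An algebra has one of these properties if its total congruence has it. A congruence $\mu$ is \emph{central} if $[1,\mu]=0$.

The following lemma collects the results that we take from commutator theory.

\begin{lm}\label{lm-facts}
Let $\m A$ be a finite nilpotent algebra from a congruence modular variety.
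\begin{enumerate}
\item\label{f-perm} $\m A$ has a Maltsev term $\po d$, and $x\mapsto\po d(x,a,b)$ is a permutation of $A$ for all $a,b\in A$ \cite[Chapters 6 and 7]{FM}.
\item\label{f-ab} If $\alpha$ is abelian, then each class $o/\alpha$ is an abelian group under $\po d(x,o,y)$, and each polynomial $\po g$ restricts to a group homomorphism $\ov o/\alpha\to\po g(\ov o)/\alpha$ \cite[Chapter 5]{FM}.
\item\label{f-cent} If $\mu$ is central and $\m B=\m A/\mu$, then $A$ can be identified with $L\times B$ so that $\mu$ is the kernel of the second projection and each basic operation has the form
\[
f((l_1,b_1),\dots,(l_k,b_k))=\big(f^{\m L}(\ov l)+\widehat f(\ov b),\,f^{\m B}(\ov b)\big).
\]
Here $L$ is an abelian group, $f^{\m L}$ is an affine map and $\widehat f\colon B^k\to L$ (\cite[Proposition 7.1]{FM}, see also \cite{Kom}).
\item\label{f-sn} Joins of supernilpotent congruences are supernilpotent. The image of a $k$-supernilpotent congruence in a quotient is $k$-supernilpotent. If $\m A$ is supernilpotent, it is a direct product of algebras of prime power order \cite{AM,Kea}.
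\item\label{f-ms} If $\sigma$ is supernilpotent, then there are congruences $\sigma_i\leq\sigma$ with $\bigwedge_i\sigma_i=0$ and primes $q_i$ such that the size of each class of $\sigma/\sigma_i$ is a power of $q_i$ \cite[Theorem 4.2]{MS}.
\end{enumerate}
\end{lm}

From now on, \emph{nilpotent algebra} means an algebra as in this lemma. Congruences of such an algebra permute. For every congruence $\gamma$, the permutation in (\ref{f-perm}) maps $a/\gamma$ into $b/\gamma$. By symmetry these two classes have the same size, so it maps $a/\gamma$ \emph{onto} $b/\gamma$. In particular the size of a class divides $|A|$.

Let $q$ be a prime not dividing $m$, let $\zeta$ be a primitive $m$-th root of unity over $\F_q$, and put $K=\F_q(\zeta)$. A \emph{phase of degree $d$} is a function $\Z_m^n\to K$ of the form $\zeta^{Q(\ov z)}$, where $Q$ is a polynomial over $\Z_m$ of degree at most $d$. For $d=1,2$ we speak of \emph{linear} and \emph{quadratic} phases. Combinations of phases are always $K$-linear. The characters $\zeta^{\langle\xi,\ov z\rangle}$, $\xi\in\Z_m^n$, form a basis of the functions $\Z_m^n\to K$, and the corresponding Fourier transform turns convolution into the pointwise product. Algebras, moduli and primes are regarded as fixed in all bounds.

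\section{The structure of polynomial operations}

In this section we reduce circuit equivalence to a question about a quotient of order coprime to some prime $q$. We then describe the polynomials of that quotient on the classes of a $2$-supernilpotent congruence. The first three lemmas are variants of known normal forms (compare \cite{Aic,IKK25,KKK}); we prove them in the form we need.

\begin{lm}\label{lm-split}
Let $\m A$ be nilpotent, and let $\sigma$ and $\m A/\sigma$ be supernilpotent. Then $\m A$ is a subdirect product of algebras $\m A_i$ with the following property. There are a prime $q_i$ and a congruence $\theta_i$ of $\m A_i$ with classes of $q_i$-power size, such that $\m A_i/\theta_i$ is a quotient of $\m A/\sigma$ of order coprime to $q_i$. If the classes of $\sigma$ have prime power size, then $\m A$ itself has this property.
\end{lm}

\begin{proof}
Take $\m A_i=\m A/\sigma_i$ from Lemma \ref{lm-facts}(\ref{f-ms}). For the last claim take only $\sigma_1=0$. By Lemma \ref{lm-facts}(\ref{f-sn}) we have $\m A/\sigma\cong\m B_i\times\m U_i$, where $|B_i|$ is a power of $q_i$ and $|U_i|$ is coprime to $q_i$. Let $\theta_i$ be the kernel of $\m A_i\to\m A/\sigma\to\m U_i$.
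\end{proof}

Two gates are equivalent over $\m A$ if and only if they are equivalent over every $\m A_i$. So let $\m A$ now be a nilpotent algebra with a congruence $\theta$ whose classes have size $q^e$, and put $\m U=\m A/\theta$. We will identify $A$ with $\F_q^e\times U$ and write an input as $(\ov y,\ov u)\in\F_q^{en}\times U^n$. The \emph{atoms} of a circuit are the entries of $\ov y$ and the functions $\ind{g^{\m U}(\ov u)=a}$, where $g$ is a gate and $a\in U$.

\begin{lm}\label{lm-atoms}
There are a constant $D_0$ and an identification of $A$ with $\F_q^e\times U$, under which the second projection is the quotient map, with the following property. In every circuit over $\m A$, each $\F_q$-coordinate of each gate is a polynomial over $\F_q$ of degree at most $D_0$ in the atoms. These polynomials can be computed in polynomial time.
\end{lm}

\begin{proof}
Choose a maximal chain of congruences $\theta=\theta_0>\theta_1>\dots>\theta_h=0$. A minimal congruence of a nilpotent algebra is central, so Lemma \ref{lm-facts}(\ref{f-cent}) identifies $A/\theta_i$ with $L_i\times A/\theta_{i-1}$. Each $L_i$ is a nontrivial $q$-group. Its proper subgroup $qL_i$ defines a congruence strictly below $\theta_{i-1}/\theta_i$, and hence $qL_i=0$. Thus $A=L_h\times\dots\times L_1\times U$, where the $L_i$ are vector spaces over $\F_q$.

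The $L_i$-component of a basic operation is a sum of two terms. The first is affine in the $L_i$-components of the arguments. The second is a function of their components in $L_{i-1},\dots,L_1,U$. By interpolation, the second term is a polynomial in the coordinates of the components in $L_{i-1},\dots,L_1$ and in the indicators of the values of the components in $U$. Let $c\geq1$ bound the degrees of these finitely many polynomials.

By induction on $i$, and for fixed $i$ along the circuit, the $L_i$-coordinates of all gates have degree at most $c^i$ in the atoms. Indeed, the first term does not increase the degree, and the second has degree at most $c\cdot c^{i-1}$. Put $D_0=c^h$. There are polynomially many monomials of degree at most $D_0$ in the atoms, so the polynomials can be expanded gate by gate.
\end{proof}

\begin{df}
An \emph{$(s,D)$-sum} over $\m U$ is a function $U^n\to\F_q$ of the form
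\[
F(\ov u)=\sum_{i=1}^sc_i\prod_{t=1}^D\ind{\po g_{it}(\ov u)=a_{it}},
\]
where $c_i\in\F_q$, $a_{it}\in U$, and the $\po g_{it}$ are polynomials of $\m U$. In algorithms the $\po g_{it}$ are given by circuits.
\end{df}

\begin{lm}\label{lm-sums}
There is a constant $D$ with the following property. Given a circuit of size $\ell$ over $\m A$ with gates $g_1,g_2$, each of the functions $\ind{g_1=g_2}$ and $\ind{g_1\neq g_2}$ can be written, in polynomial time, as
\begin{equation}\label{eq-normal}
\sum_\kappa\ov y^{\,\kappa}F_\kappa(\ov u).
\end{equation}
Here $\ov y^{\,\kappa}$ runs over the monomials of degree at most $D$ with all exponents below $q$, and each $F_\kappa$ is an $(s,D)$-sum with $s=(|U|\ell+1)^D$. The function \eqref{eq-normal} is zero if and only if every $F_\kappa$ is zero.
\end{lm}

\begin{proof}
Let $P_{1t}$ and $P_{2t}$ be the polynomials of Lemma \ref{lm-atoms} for $g_1$ and $g_2$. Then
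\[
\ind{g_1=g_2}=\sum_{a\in U}\ind{g_1^{\m U}=a}\,\ind{g_2^{\m U}=a}\prod_{t=1}^e\big(1-(P_{1t}-P_{2t})^{q-1}\big).
\]
This has degree at most $D=2+e(q-1)D_0$ in the atoms, and so does $1-\ind{g_1=g_2}$. Expand, reduce by $y^q=y$, and collect terms. The last claim holds because monomials with exponents below $q$ are linearly independent as functions.
\end{proof}

For the rest of this section let $\m U$ be a nilpotent algebra of order coprime to $q$, and put $m=|U|^2$. Let $\gamma$ be a $2$-supernilpotent congruence of $\m U$. The next lemma is a version for congruence classes of a part of Mudrinski's description of $2$-supernilpotent algebras \cite{Mud}.

\begin{lm}\label{lm-two}\leavevmode
\begin{enumerate}
\item\label{t-unique} If two polynomials agree on all tuples of $\ov o/\gamma$ that differ from $\ov o$ in at most two entries, then they agree on $\ov o/\gamma$.
\item\label{t-group} Each class $o/\gamma$ is a group with product $xy=\po d(x,o,y)$ and identity $o$. Its inversion is the restriction of a polynomial.
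\item\label{t-bil} Let $\po b$ be a polynomial with $\po b(x,o_2)=\po b(o_1,y)=o'$ for all $x\in o_1/\gamma$ and $y\in o_2/\gamma$. Then $\po b\colon o_1/\gamma\times o_2/\gamma\to o'/\gamma$ is a homomorphism in each argument, and its values lie in the centre of $o'/\gamma$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $\po f,\po g$ be the polynomials, fix $c\in U$, and put $\po p=\po d(\po f,\po g,c)$. By Lemma \ref{lm-facts}(\ref{f-perm}), $\po p(\ov x)=c$ if and only if $\po f(\ov x)=\po g(\ov x)$. We use induction on the number of entries in which $\ov x$ differs from $\ov o$. If there are at least three, choose three of them. By induction, $\po p$ has value $c$ on the seven tuples obtained by resetting a nonempty subset of these three entries to their values in $\ov o$. Since $\gamma$ is $2$-supernilpotent, $\po p(\ov x)=c$.

(2) Clearly $o$ is an identity. So $(xy)z=x(yz)$ holds when one of the variables equals $o$, and by (1) it holds on the whole class. Right translations are bijective, so we have a group. Its order divides $|U|$, so $x^{-1}=x^{|U|-1}$.

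(3) Each of the equations
\[
\po b(xx',y)=\po b(x,y)\po b(x',y),\quad
\po b(x,yy')=\po b(x,y)\po b(x,y'),\quad
\po b(x,y)w=w\po b(x,y)
\]
has three variables, and holds when one of them is the identity of its group. Apply (1).
\end{proof}

Let $k$ be the size of the classes of $\gamma$ and let $\ov o\in U^n$. List the elements of the group $o_j/\gamma$ as $c_{j1},\dots,c_{jk}$. We parametrise $\ov o/\gamma$ by the surjection
\[
\pi_{\ov o,\gamma}\colon\Z_m^{kn}\to\ov o/\gamma,\qquad
\pi_{\ov o,\gamma}(\ov z)_j=c_{j1}^{z_{j1}}\cdots c_{jk}^{z_{jk}}.
\]

\begin{lm}\label{lm-phases}
If $F$ is an $(s,D)$-sum over $\m U$, then $F\circ\pi_{\ov o,\gamma}$ is a combination of at most $sm^{D|U|}$ quadratic phases. For fixed $D$ this combination can be computed in polynomial time. If $\gamma$ is abelian, the phases can be taken to be linear.
\end{lm}

\begin{proof}
Write $\pi=\pi_{\ov o,\gamma}$. Let $\po g$ be an $n$-ary polynomial, put $o'=\po g(\ov o)$, and list the group $o'/\gamma$ as $v_1,\dots,v_k$. We first show that for nonnegative integers $\ov z$
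\begin{equation}\label{eq-collect}
\po g(\pi(\ov z))=v_1^{Q_1(\ov z)}\cdots v_k^{Q_k(\ov z)},
\end{equation}
where each $Q_i$ is an integer combination of terms $z_\nu$, $\binom{z_\nu}{2}$ and $z_\nu z_\mu$.

Let $\po h$ be the $kn$-ary polynomial $\po g(x_{11}\cdots x_{1k},\dots,x_{n1}\cdots x_{nk})$, with the $j$-th product taken in $o_j/\gamma$. We index its variables by a single letter $\nu$, so that $\po g(\pi(\ov z))$ is the value of $\po h$ at $x_\nu=c_\nu^{z_\nu}$. Let $\po h_\nu(x_\nu)$ and $\po h_{\nu\mu}(x_\nu,x_\mu)$ be obtained from $\po h$ by setting all other variables to the identities of their groups. Put $a_\nu=\po h_\nu(c_\nu)$. Order the indices so that those with $a_\nu=v_1$ come first, then those with $a_\nu=v_2$, and so on.

Lemma \ref{lm-two}(\ref{t-bil}) applies to the polynomials
\begin{align*}
\po b_\nu(x,y)&=(\po h_\nu(x)\po h_\nu(y))^{-1}\po h_\nu(xy),\\
\po b_{\nu\mu}(x,y)&=(\po h_\nu(x)\po h_\mu(y))^{-1}\po h_{\nu\mu}(x,y)\qquad(\nu<\mu).
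\end{align*}
By Lemma \ref{lm-two}(\ref{t-unique}), on the classes under consideration we have
\[
\po h(\ov x)=\prod_\nu\po h_\nu(x_\nu)\prod_{\nu<\mu}\po b_{\nu\mu}(x_\nu,x_\mu).
\]
Moreover $\po h_\nu(c_\nu^{z+1})=\po h_\nu(c_\nu^z)\,a_\nu\,\po b_\nu(c_\nu,c_\nu)^z$. Solving this recursion gives
\[
\po g(\pi(\ov z))=\prod_\nu a_\nu^{z_\nu}\prod_\nu\po b_\nu(c_\nu,c_\nu)^{\binom{z_\nu}{2}}\prod_{\nu<\mu}\po b_{\nu\mu}(c_\nu,c_\mu)^{z_\nu z_\mu}.
\]
The first product is already sorted and all other factors are central. Collecting equal bases yields \eqref{eq-collect}. The coefficients of the $Q_i$ are found by $O(n^2)$ evaluations of $\po g$. If $\gamma$ is abelian, then all $\po b_\nu$ and $\po b_{\nu\mu}$ are trivial by Lemma \ref{lm-facts}(\ref{f-ab}), so the $Q_i$ are linear.

The polynomials $2Q_i$ have integer coefficients. The residue of $2Q_i(\ov z)$ modulo $m=|U|^2$ determines that of $Q_i(\ov z)$ modulo $|U|$, because either $|U|$ is odd or $2|U|$ divides $m$. Hence $\ind{\po g(\pi(\ov z))=a}$ is an explicit function of $(2Q_1(\ov z),\dots,2Q_k(\ov z))\in\Z_m^k$. Expanding this function in the characters of $\Z_m^k$ gives a combination of $m^k$ phases. Multiplying out the products in $F$ completes the proof.
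\end{proof}

\section{Two zero tests}

We now show how to decide whether a combination of phases is the zero function. In this section $m\geq2$ is any fixed integer coprime to $q$.

For linear phases we construct a set of test points. As in identity tests for sparse polynomials (see for instance \cite{KS}), the idea is to pass to few variables while keeping one term apart from the others.

\begin{lm}\label{lm-hit}
Given $n$ and $s$, one can list in time polynomial in $ns$ a set $T(n,s)\subseteq\Z_m^n$ on which no nonzero combination of at most $s$ linear phases vanishes identically.
\end{lm}

\begin{proof}
For each prime $p\mid m$ let $E_p$ be the smallest field of characteristic $p$ with more than $ns$ elements, and fix a basis of it over $\F_p$. As $|E_p|\leq pns$, the field can be constructed by exhaustive search. Let $k\leq1+\log_2(ns)$ be the largest dimension of these fields.

For each $\ov a\in\prod_pE_p$ choose an $n\times k$ matrix $M_{\ov a}$ over $\Z_m$ whose $j$-th row reduces, modulo each $p$, to the coordinate vector of $a_p^{j-1}$ padded with zeros. Put
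\[
T(n,s)=\{M_{\ov a}\ov w:\ov a\in\textstyle\prod_pE_p,\ \ov w\in\Z_m^k\}.
\]
This set has polynomial size.

A nonzero combination of at most $s$ linear phases can be written as $f(\ov z)=\sum_ic_i\zeta^{\langle\xi_i,\ov z\rangle}$, with at most $s$ distinct row vectors $\xi_i$ and with $c_1\neq0$. For $i>1$, some multiple of $\xi_i-\xi_1$ has prime order $p=p(i)$. This multiple equals $(m/p)\eta_i$ for a vector $\eta_i$ that is nonzero modulo $p$. The polynomial $\sum_j\eta_{ij}X^{j-1}$ has fewer than $n$ roots in $E_p$. Since $|E_p|>ns$, we can choose each $a_p$ to avoid these roots for all $i$ with $p(i)=p$.

Then $\eta_iM_{\ov a}$ is nonzero modulo $p(i)$, and so $\xi_iM_{\ov a}\neq\xi_1M_{\ov a}$ for all $i>1$. Therefore the function $\ov w\mapsto f(M_{\ov a}\ov w)$ has the nonzero Fourier coefficient $c_1$, and is not zero.
\end{proof}

For quadratic phases we compute sums over the whole domain instead of single values. Over the complex numbers it would suffice to compute $\sum|f|^2$, but over a finite field such sums can vanish for nonzero $f$. We need two known tools, and include their short proofs. The first is the evaluation of quadratic Gauss sums \cite{CCLL}.

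\begin{lm}\label{lm-gauss}
Given a polynomial $Q$ over $\Z_m$ of degree at most two, the element $\sum_{\ov z\in\Z_m^n}\zeta^{Q(\ov z)}$ of $K$ can be computed in polynomial time.
\end{lm}

\begin{proof}
Write $\zeta$ as a product of roots of unity of coprime prime power orders. By the Chinese Remainder Theorem the sum factors accordingly, so we may assume that $m$ is a power of a prime $p$.

Let $B$ be the matrix of the symmetric bilinear form $Q(\ov x+\ov y)-Q(\ov x)-Q(\ov y)+Q(0)$. If $B=0$, then $Q$ is a sum of univariate polynomials and the sum factors. Otherwise $B=p^vB'$ for a symmetric matrix $B'$ that is nonzero modulo $p$. This matrix has an invertible principal submatrix of order one or two. Indeed, take a unit on the diagonal, or if there is none, the $2\times2$ principal submatrix containing an off-diagonal unit.

Let $I$ be the index set of this submatrix. By subtracting combinations of the basis vectors indexed by $I$, we make all other basis vectors orthogonal to them. In the new coordinates, $Q$ is the sum of a polynomial in the variables indexed by $I$ and a polynomial in the other variables. The sum therefore splits into a factor with at most $m^2$ terms and a Gauss sum in fewer variables, and we repeat.
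\end{proof}

The second tool is the isolation lemma of Valiant and Vazirani \cite{VV}.

\begin{lm}\label{lm-isolate}
Let $\emptyset\neq X\subseteq\F_p^n$, and let $k\in\{1,\dots,n+1\}$ be the integer with $2|X|\leq p^k<2p|X|$. For uniformly random $M\in\F_p^{k\times n}$ and $\ov b\in\F_p^k$, the system $M\ov x=\ov b$ has exactly one solution in $X$ with probability at least $1/(4p)$.
\end{lm}

\begin{proof}
The events $M\ov x=\ov b$, for $\ov x\in X$, are pairwise independent and have probability $p^{-k}$. With $\lambda=|X|p^{-k}$, exactly one of them occurs with probability at least $\lambda(1-\lambda)\geq\lambda/2\geq1/(4p)$.
\end{proof}

For prime $m$ it would now suffice to sum $f$ over a random affine subspace. For general $m$ this fails. If $f$ is supported on an unknown coset of $2\Z_4^n$, then a large random linear system over $\Z_4$ almost certainly has no solution in that coset. We get around this by taking convolution powers, which move the unknown coset to the origin.

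\begin{thm}\label{thm-quadratic}
Deciding whether a given combination of quadratic phases on $\Z_m^n$ is the zero function is in \corp.
\end{thm}

\begin{proof}
Let $f_0$ be the given combination of $s$ phases and let $G=\Z_m^n$. Write $m=p_1\cdots p_h$ as a product of primes, not necessarily distinct, and put $m_t=p_1\cdots p_t$, with $m_0=1$. For $t=1,\dots,h$ choose $k\in\{1,\dots,n+1\}$ uniformly at random. Then choose a $k\times n$ matrix $M$ and a vector $\ov b$ of length $k$, with independent uniform entries from $\{0,\dots,p_t-1\}$. Define
\[
w_t(\ov z)=\ind{M\ov z\equiv m_{t-1}\ov b\ (\mathrm{mod}\ m_t)},\qquad
f_t=(w_tf_{t-1})^{*p_t},
\]
where the exponent denotes the $p_t$-fold convolution power on $G$. The algorithm answers that $f_0$ is nonzero if $f_h(0)\neq0$.

If $f_0=0$, then all $f_t$ are zero. For nonzero $f_0$, call step $t$ \emph{successful} if $f_t$ is nonzero and supported on $m_tG$. Step $0$ is successful. Suppose that step $t-1$ is successful, and put $p=p_t$. The map $m_{t-1}\ov x\mapsto\ov x\bmod p$ identifies $m_{t-1}G/m_tG$ with $\F_p^n$. Under this identification $w_t$ becomes the indicator of $M\ov x=\ov b$. Apply Lemma \ref{lm-isolate} to the image of the support of $f_{t-1}$. With probability at least $1/(4p(n+1))$, the function $w_tf_{t-1}$ is nonzero and supported on a single coset $\ov z+m_tG$ with $\ov z\in m_{t-1}G$.

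In that case $f_t$ is supported on $p\ov z+m_tG=m_tG$. It is also nonzero, because its Fourier transform is the pointwise $p$-th power of a nonzero function with values in a field. So step $t$ is successful. Hence all steps are successful with probability at least $(4m(n+1))^{-h}$, and then $f_h(0)\neq0$ since $m_hG=\{0\}$. Polynomially many repetitions raise this probability to $1/2$.

It remains to compute $f_h(0)$. Call a function of the form
\[
\ov z\mapsto\sum_{\ov y\in\Z_m^a}\zeta^{Q(\ov z,\ov y)},\qquad\deg Q\leq2,
\]
a \emph{Gauss function} with $a$ auxiliary variables, and represent it by $Q$. Take two Gauss functions, given by $Q$ and $Q'$. Their product is given by $Q(\ov z,\ov y)+Q'(\ov z,\ov y')$. Their convolution is given by $Q(\ov x,\ov y)+Q'(\ov z-\ov x,\ov y')$, with $n$ further auxiliary variables $\ov x$. Also
\[
w_t(\ov z)=m^{-k}\sum_{\ov y\in\Z_m^k}\zeta^{(m/m_t)\langle\ov y,\,M\ov z-m_{t-1}\ov b\rangle}
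\]
is a multiple of a Gauss function. By induction, $f_t$ is an explicit combination of at most $s^{m_t}$ Gauss functions, each with $O(n)$ auxiliary variables. Thus $f_h(0)$ is a combination of at most $s^m$ Gauss sums, which we evaluate by Lemma \ref{lm-gauss}.
\end{proof}

\section{Circuit equivalence}

The two previous sections allow us to test an $(s,D)$-sum on a single class of an abelian or a $2$-supernilpotent congruence. We now pass to a join of such congruences by removing the abelian ones in turn.

\begin{lm}\label{lm-descent}
Let $\m U$ be a nilpotent algebra of order coprime to $q$, and fix $D$. Suppose that $1_{\m U}=\alpha_1\vee\dots\vee\alpha_r\vee\beta$, where the $\alpha_i$ are abelian. Given $n$ and $s$, one can list in time polynomial in $ns$ a set $H\subseteq U^n$ such that every nonzero $n$-ary $(s,D)$-sum takes a nonzero value on $\ov h/\beta$ for some $\ov h\in H$.
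\end{lm}

\begin{proof}
We may assume $|U|>1$. Let $m=|U|^2$, and let $k_i$ be the size of the classes of $\alpha_i$. Put $\gamma_i=\alpha_{i+1}\vee\dots\vee\alpha_r\vee\beta$, so that $\gamma_0=1$ and $\gamma_r=\beta$. Let $H_0$ consist of one arbitrary tuple, and define
\[
H_i=\bigcup_{\ov h\in H_{i-1}}\pi_{\ov h,\alpha_i}\big(T(k_in,sm^{D|U|})\big).
\]
Since $r$ is a constant, $H=H_r$ can be listed in polynomial time.

Let $F$ be a nonzero $(s,D)$-sum. We show by induction on $i$ that $F$ takes a nonzero value on $\ov h/\gamma_i$ for some $\ov h\in H_i$. For $i=0$ this is clear. Suppose that $F(\ov u)\neq0$, where $\ov u\in\ov h/\gamma_{i-1}$ and $\ov h\in H_{i-1}$. As $\gamma_{i-1}=\gamma_i\circ\alpha_i$, there is $\ov v\in\ov h/\gamma_i$ with $\ov u\in\ov v/\alpha_i$. Consider the coordinatewise map
\[
\tau(\ov x)=\po d(\ov x,\ov h,\ov v).
\]
It maps $\ov h/\alpha_i$ onto $\ov v/\alpha_i$. So $F\circ\tau$, which is again an $(s,D)$-sum, takes a nonzero value on $\ov h/\alpha_i$. By Lemmas \ref{lm-phases} and \ref{lm-hit} there is $\ov h'\in H_i$ with $F(\tau(\ov h'))\neq0$. Finally, $\tau(\ov h')$ is $\gamma_i$-related to $\po d(\ov h',\ov h,\ov h)=\ov h'$. This completes the induction.
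\end{proof}

Note that the algorithm never has to find $\ov v$, because the test set of Lemma \ref{lm-hit} does not depend on the function being tested.

\begin{thm}\label{thm-main}
Let $\m A$ be a finite nilpotent algebra from a congruence modular variety, and let $\sigma$ be a supernilpotent congruence of $\m A$. Suppose that the total congruence of $\m A/\sigma$ is the join of abelian congruences $\alpha_1,\dots,\alpha_r$ and a $2$-supernilpotent congruence $\beta$.
\begin{enumerate}
\item If $\beta=0$, then \ceqv{A} is in \ptime. Moreover, given $n\leq\ell$, one can list in time polynomial in $\ell$ a subset of $A^n$ that distinguishes any two inequivalent gates of any circuit with $n$ inputs and size at most $\ell$.
\item In general, \ceqv{A} is in \corp.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lm-facts}(\ref{f-sn}), $\m A/\sigma$ is supernilpotent, and the hypothesis on its total congruence passes to its quotients. By Lemma \ref{lm-split} it suffices to treat each subdirect factor; for the test set in (1), we lift the test sets of the factors to $A^n$ and take their union. So we may assume that $\m A$ has a congruence $\theta$ with classes of $q$-power size, such that $\m U=\m A/\theta$ has order coprime to $q$ and $1_{\m U}=\alpha_1\vee\dots\vee\alpha_r\vee\beta$.

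Write $\ind{g_1\neq g_2}$ in the form \eqref{eq-normal}, and compute the set $H$ of Lemma \ref{lm-descent}. The gates are inequivalent if and only if, for some $\kappa$ and some $\ov h\in H$, the sum $F_\kappa$ takes a nonzero value on $\ov h/\beta$.

If $\beta=0$, this says that $F_\kappa(\ov h)\neq0$. In that case put $\ov u=\ov h$ in \eqref{eq-normal}, and set all variables that do not occur in $\ov y^{\,\kappa}$ to zero. What remains is a nonzero polynomial with exponents below $q$, and hence a nonzero function. So the gates differ at some $(\ov y,\ov h)$ where $\ov h\in H$ and $\ov y$ has at most $D$ nonzero entries. These inputs form the required test set, which proves (1).

For (2) we may assume $|U|>1$, as otherwise (1) applies. For each of the polynomially many pairs $(\kappa,\ov h)$, write $F_\kappa\circ\pi_{\ov h,\beta}$ as a combination of quadratic phases by Lemma \ref{lm-phases}. Test it by Theorem \ref{thm-quadratic}, and accept if no test reports a nonzero function. Equivalent gates are always accepted. Since $\pi_{\ov h,\beta}$ maps onto $\ov h/\beta$, inequivalent gates are rejected with probability at least $1/2$.
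\end{proof}

A $2$-nilpotent algebra satisfies the hypothesis of (1) with $\sigma=[1,1]$ and $r=1$, and a supernilpotent algebra satisfies it with $\sigma=1$. The same method gives two further results.

\begin{cor}
Suppose that in Theorem \ref{thm-main} the classes of $\sigma$ have prime power size. Then \csat{A} is in \rp, and it is in \ptime{} if $\beta=0$.
\end{cor}

\begin{proof}
By the last claim of Lemma \ref{lm-split}, no subdirect decomposition is needed. Apply the above tests to $\ind{g_1=g_2}$ instead of $\ind{g_1\neq g_2}$.
\end{proof}

The next corollary extends the result of F\"oldv\'ari and Horv\'ath \cite{FH} on semidirect products of a nilpotent group and an abelian group. For the groups it covers, it removes CDH from the corresponding algorithm of \cite{IKK25}.

\begin{cor}
Let $\m G$ be a finite group with a nilpotent normal subgroup $N$. Suppose that $G/N$ is a product of abelian normal subgroups and one normal subgroup $B$ of class at most two. Then \poleq{G} is in \corp, and it is in \ptime{} if $B$ is trivial.
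\end{cor}

\begin{proof}
A normal subgroup of class at most two corresponds to a $2$-supernilpotent congruence \cite{May}, and $G/N$ is nilpotent by Fitting's theorem. For a prime $q$ let $N_{q'}$ be the Hall $q'$-subgroup of $N$. Then $G$ is a subdirect product of the groups $G/N_{q'}$, so we may assume that $N$ is a $q$-group. In that case $G$ has a normal Sylow $q$-subgroup $P$. By the Schur--Zassenhaus theorem $G=P\rtimes U$, where $U$ is isomorphic to a quotient of $G/N$.

Rewrite the input identity as $t_1\cdots t_\ell=1$, with each $t_i$ a variable or a constant. Write $t_i=y_iu_i$ with $y_i\in P$ and $u_i\in U$, and put $\po g_i=u_1\cdots u_i$. The $\po g_i$ are polynomials of $U$, and
\[
t_1\cdots t_\ell=\Big(\prod_{i=1}^\ell\po g_{i-1}y_i\po g_{i-1}^{-1}\Big)\po g_\ell .
\]
Apply Lemma \ref{lm-atoms} to $P$ and its total congruence. This identifies $P$ with $\F_q^e$, so that the coordinates of a product have bounded degree in those of its factors. The coordinates of the $i$-th factor above have bounded degree in the coordinates of $y_i$ and the indicators $\ind{\po g_{i-1}=a}$. As in Lemma \ref{lm-sums}, we can therefore write $\ind{t_1\cdots t_\ell\neq1}$ in the form \eqref{eq-normal} in polynomial time. The rest of the proof of Theorem \ref{thm-main} applies unchanged.
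\end{proof}

\section{The remaining algebras}

In this section we determine what an extension of Theorem \ref{thm-main} to all nilpotent algebras of Fitting length two would require.

Let $p\neq q$ be primes, let $d\geq1$, and consider phases with $m=p$. Let $\rho(n)$ be the least number of phases of degree $d$ of which some combination agrees with $\ind{\ov z=0}$ on $\{0,1\}^n$. We write $\cdh(d,p,q)$ for the statement that there is $c>0$ with $\rho(n)\geq2^{cn}$ for all $n\geq1$.

This is the Constant Degree Hypothesis for $\mathrm{MOD}_q\circ\mathrm{MOD}_p\circ\mathrm{AND}_d$ circuits, with the $\mathrm{MOD}_q$ gate at the output. Indeed, a $\mathrm{MOD}_p$ gate is a combination of $p$ phases, and the output is a polynomial of degree below $q$ in these gates. Conversely, an $\F_q$-linear projection $K\to\F_q$ turns a combination of phases into a sum of $\mathrm{MOD}_p$ gates.

The randomised Exponential Time Hypothesis (rETH) says that for some $\delta>0$ no bounded-error algorithm solves $3$-SAT on $n$ variables in time $O(2^{\delta n})$. By the sparsification lemma \cite{IPZ}, we may let $n$ count variables and clauses together.

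\begin{thm}\label{thm-limit}
Assume rETH.
\begin{enumerate}
\item \ceqv{A} is in \corp{} for all nilpotent algebras $\m A$ of Fitting length at most two if and only if $\cdh(d,p,q)$ holds for all $d$ and all primes $p\neq q$.
\item There is a $3$-nilpotent Maltsev algebra $\m A$ with $24$ elements for which \ceqv{A} is in \corp{} if and only if $\cdh(2,2,3)$ holds. It has an abelian congruence $\sigma$ such that $1_{\m A/\sigma}$ is the join of two $2$-supernilpotent congruences.
\end{enumerate}
\end{thm}

The sufficiency of CDH in (1) is due to \cite{IKK25}, where the hypothesis is assumed for composite moduli as well. We give the argument to show that prime moduli are enough. The idea of turning short conjunctions into algorithms for $3$-SAT is taken from \cite{IKK20,Kom}.

\begin{proof}
\emph{The algebras.} Given $d,p,q$, put $d'=d(p-1)$. Let $\m A_{d,p,q}$ be the additive group $K\times\F_p^3$, with elements written $a=(l,x,y,w)$, expanded by the operations
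\begin{align*}
\po e_c(a)&=(c\zeta^w,0,0,0)\qquad(c\in K),\\
\po t(a_1,\dots,a_{2d'})&=(0,0,0,x_1\cdots x_{d'}\,y_{d'+1}\cdots y_{2d'}).
\end{align*}
This algebra is built from the abelian algebra on the coordinates $(x,y)$ by two extensions of the form in Lemma \ref{lm-facts}(\ref{f-cent}), which add first $w$ and then $l$. Such extensions are central, so it is $3$-nilpotent. The kernel $\sigma$ of the projection onto $(x,y,w)$ is central, and hence abelian.

Every polynomial of $\m U=\m A_{d,p,q}/\sigma$ has the form
\begin{equation}\label{eq-example}
\big(\lambda(\ov x)+c_1,\ \lambda(\ov y)+c_2,\ \lambda(\ov w)+P(\ov x,\ov y)\big),
\end{equation}
where $\lambda$ is linear and $P$ has degree at most $d'$ in each of $\ov x$ and $\ov y$. If $\ov x$ or $\ov y$ is fixed, this map has degree at most $d'$, so its differences of order $d'+1$ vanish. Hence the kernels of the projections of $\m U$ onto $x$ and onto $y$ are $d'$-supernilpotent. Their join is $1_{\m U}$, so $\m A_{d,p,q}$ has Fitting length at most two. The algebra in (2) is $\m A_{2,2,3}$, for which $K=\F_3$ and $d'=2$.

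\emph{Necessity.} Suppose that $\cdh(d,p,q)$ fails, and let $\varepsilon>0$. Fix $k$ with $\rho(k)\leq2^{\varepsilon k}$, together with a combination that witnesses this. Multiply copies of it on disjoint blocks of variables. For every $N$ this gives an explicit expression $\ind{\ov z=0}=\sum_ic_i\zeta^{P_i(\ov z)}$ on $\{0,1\}^N$, with $O(2^{\varepsilon N})$ terms and $\deg P_i\leq d$.

We translate a $3$-CNF formula into equations over $\F_p$. For each variable take $x_j-y_j=0$ and $x_j(1-y_j)=0$, which force $x_j\in\{0,1\}$. For a clause with literals $\lambda_1,\lambda_2,\lambda_3$, each written as $x_j$ or $1-x_j$, take
\[
\lambda_1y'+\lambda_2y''+\lambda_3y'''-1=0
\]
with three new $y$-variables. We obtain equations $b_1=\dots=b_N=0$ that are solvable if and only if the formula is satisfiable. Here $N$ is linear in the number of variables and clauses, and each $b_j$ has degree at most one in each of $\ov x$ and $\ov y$. The indicator of the solution set is
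\[
\sum_ic_i\zeta^{P_i(b_1^{p-1},\dots,b_N^{p-1})}.
\]

Each exponent has degree at most $d'$ in each of $\ov x$ and $\ov y$. So it can be computed in the last coordinate using $\po t$, addition and constants; unused arguments of $\po t$ are filled with $(0,1,1,0)$. Applying the operations $\po e_{c_i}$ and adding, we construct in time $2^{\varepsilon N}N^{O(1)}$ a circuit that is identically zero if and only if the formula is unsatisfiable. The algebra does not depend on $\varepsilon$. A randomised polynomial time algorithm for its circuit equivalence problem would therefore contradict rETH.

\emph{Sufficiency.} Assume $\cdh(d,p,q)$ with constant $c$. Let $X\subseteq\F_p^N$ be the support of a nonzero combination of $s$ phases of degree $d$. By Lemma \ref{lm-isolate}, some affine subspace of codimension at most $k$, where $p^k<2p|X|$, meets $X$ in exactly one point. If $k<N$, restrict the combination to the Boolean cube spanned at that point by $N-k$ independent directions of the subspace. This shows $\rho(N-k)\leq s$. So in all cases $N-k\leq c^{-1}\log_2s$, and
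\begin{equation}\label{eq-dense}
|X|/p^N>p^{k-N}/(2p)\geq s^{-O(1)}/(2p).
\end{equation}

For (1), Lemmas \ref{lm-split} and \ref{lm-sums} reduce the problem to testing $(s,D)$-sums $F$ over $\m U=\prod_{p\neq q}\m U_p$, where $|U_p|$ is a power of $p$. Apply Lemma \ref{lm-atoms} to $\m U_p$ and its total congruence. It shows that the polynomials of $\m U_p$ have bounded degree over $\F_p$ in suitable coordinates. Split the input into one block for each $p$. When all blocks but one are fixed, $F$ is thus a combination of $O(s)$ phases of bounded degree in the remaining block.

Start at a point where $F$ is nonzero, and replace the blocks by uniformly random ones, one after another. By \eqref{eq-dense}, each replacement keeps the value nonzero with probability at least inverse polynomial in $s$. The number of blocks is constant and the final point is uniform. So a nonzero $F$ is detected by polynomially many random evaluations.

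For (2) use the same argument with the two blocks $(\ov x,\ov w)$ and $\ov y$. By \eqref{eq-example} only quadratic phases occur in each block, so $\cdh(2,2,3)$ suffices.
\end{proof}

Two questions are left open both by our algorithms and by Theorem \ref{thm-limit}. The first is whether Theorem \ref{thm-quadratic} can be derandomised. The second is whether the congruence $\beta$ in Theorem \ref{thm-main} may be $3$-supernilpotent.

\end{document}
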